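\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
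\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator*{\colim}{colim}

\title{Local Systems of Geometric Origin and Fibre Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth variety over a subfield of $\C$. We prove that a local system on $X$ whose composition factors are of geometric origin embeds in $R^nf_*\Q$, for a smooth affine morphism $f\colon Y\to X$ that is a differentiable fibre bundle over all of $X(\C)$. This strengthens Jacobsen's theorem that such a local system is a subquotient of the realization of a perverse Nori motive. We also determine which local systems are direct summands of such an $R^nf_*\Q$. They include all semisimple local systems of geometric origin.

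The main tool, proved in the first part, is a lifting theorem for Voevodsky motives. It isolates the lisse summands of a Betti realization without assuming that the corresponding projector is algebraic.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper shows that extensions of local systems of geometric origin occur in the cohomology of families of smooth varieties with no degenerate fibres. Making this precise takes a few definitions.

Let $k\subseteq\C$ be a field and $X$ a smooth connected $k$-variety. Local systems live on $X^\an=X(\C)$, and have finite rank and rational coefficients. A \emph{motivic local system} is a perverse Nori motive \cite{IM} whose Betti realization is a shifted local system. Following Jacobsen \cite{Jac}, a local system is \emph{of geometric origin} if it is a subquotient of the realization of a motivic local system. The main theorem of \cite{Jac} says that these are stable under extension when $X$ has a rational point.

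That theorem places an extension inside an object of an abstractly defined category. The varieties obtained by unwinding the definition are known to vary in a locally trivial way only over some dense open subset of $X$. We reach a conclusion that holds over the whole of $X$ and does not mention motives.

\begin{defn}
A \emph{$C^\infty$-bundle} over $X$ is a smooth morphism of $k$-varieties $f\colon Y\to X$ such that $Y^\an\to X^\an$ is a locally trivial bundle of $C^\infty$-manifolds. (The complex structure of the fibres may vary.)

An irreducible local system $S$ is \emph{generically Gauss--Manin} if $S|_U$ is a subquotient of $R^ig_*\Q$, for some dense open $U\subseteq X$ and some smooth projective morphism $g\colon V\to U$.
\end{defn}

\begin{thm}[Section~\ref{sec:proofs}]\label{thm:main}
Let $X$ be a smooth connected $k$-variety. For a local system $L$ on $X$, the following are equivalent:
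\begin{enumerate}
\item[(i)] $L$ is of geometric origin;
\item[(ii)] every composition factor of $L$ is generically Gauss--Manin;
\item[(iii)] $L$ embeds in $R^nf_*\Q$, for some $n$ and some $C^\infty$-bundle $f\colon Y\to X$.
\end{enumerate}
In \textup{(iii)}, one can take $Y$ to be affine and the fibres of $f$ to be simply connected. If $X$ is affine, one can moreover take $Y$ to be a hypersurface in some $\A^N_X$.
\end{thm}

Condition (ii) is visibly stable under extension. So the theorem contains that of \cite{Jac}, with the stronger conclusion (iii): \emph{every extension of local systems of geometric origin embeds in the cohomology of a $C^\infty$-bundle over $X$.} We do not know of an earlier proof that (i) implies (iii), even for irreducible $L$.

In the rest of the introduction we discuss direct summands (Section~\ref{sec:intro-summands}), two consequences (Section~\ref{sec:intro-other}) and earlier work (Section~\ref{sec:background}). We then state the lifting theorem (Section~\ref{sec:intro-lifting}) and outline the argument (Section~\ref{sec:sketch}).

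\subsection{Direct summands}\label{sec:intro-summands}
We can say exactly when the embedding in (iii) can be chosen to split.

\begin{thm}[Section~\ref{sec:proofs}]\label{thm:summand}
A local system on $X$ is a direct summand of $R^nf_*\Q$, for some $n$ and some $C^\infty$-bundle $f$, if and only if it is a direct summand of the realization of a motivic local system. This holds for every semisimple local system of geometric origin. One can choose $f$ with the additional properties in Theorem~\ref{thm:main}.
\end{thm}

\begin{rmk}\label{rmk:sharp}
Theorem~\ref{thm:main} is sharp in two respects. First, $f$ cannot in general be projective, since $R^nf_*\Q$ would then be semisimple \cite[Thm.~4.2.6]{Del}.

Second, the embedding cannot in general be split. Let $X$ be an elliptic curve, and let $L_\xi$ be the extension of $\Q$ by $\Q$ with class $0\neq\xi\in H^1(X^\an,\Q)$. Let $V$ underlie a motivic local system. Twisting by a complex point $\gamma$ of the motivic Galois group of $k$ preserves the isomorphism class of $V_\C$, and carries $(L_\xi)_\C$ to $L_{\gamma\xi}$. The line $\C\xi$ has infinite orbit, already under the Mumford--Tate group, and distinct lines give non-isomorphic local systems. By the Krull--Schmidt theorem, $L_\xi$ is not a summand of $V$.
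\end{rmk}

\subsection{Other results}\label{sec:intro-other}
Smoothness of the family can be traded for projectivity.

\begin{cor}\label{cor:projective}
Every local system of geometric origin on $X$ is a quotient of $R^ng_*\Q$ for a projective morphism $g\colon Z\to X$ such that all the sheaves $R^ig_*\Z$ are locally constant on $X^\an$.
\end{cor}

Next, suppose that $X$ is geometrically connected. The motivic fundamental group $\pi_1^{\mathrm{mot}}(X,x)$ of \cite{Jac} is the Tannaka dual of the category of local systems of geometric origin. By Theorem~\ref{thm:main}, it is the inverse limit, over all $C^\infty$-bundles $Y\to X$, of the Zariski closures of the monodromy groups in $\mathrm{GL}(H^*(Y_x,\Q))$.

\subsection{Background}\label{sec:background}
For unipotent local systems, a motivic origin is provided by Beilinson's construction \cite[\S3]{DG}. Hain \cite{Hain} put mixed Hodge structures on relative Malcev completions, and D'Addezio and Esnault \cite{DE} proved that local systems of Hodge origin are stable under extension. Jacobsen \cite{Jac} proved the motivic statement. Jacobsen and Terenzi \cite{JT} then dispensed with the rational point, and identified the local systems and perverse sheaves that come from Nori motives with those of geometric origin in the sense of Ayoub \cite{AyAnab}. The equivalence of (i) and (ii) is essentially contained in these works. What we add is (iii), together with Theorem~\ref{thm:summand}.

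In the literature on monodromy, geometric origin is often defined on a dense open subset, as in (ii); see \cite{LL}. The difficulty in removing the open subset is the following. Even when $S$ extends to $X$, the other constituents of the $R^ig_*\Q$ are usually ramified along $X\setminus U$, and then no model of $V$ over $X$ is a fibre bundle. To discard these constituents one would like an algebraic cycle that projects onto $S$. Such cycles are only conjectured to exist; compare \cite{CH}.

One natural question is not settled here. For semisimple $L$ of geometric origin, we obtain over all of $X$ both a smooth family and a projective family with locally constant integral cohomology. We do not know whether there is always a family that is smooth and projective at once.

\subsection{The lifting theorem}\label{sec:intro-lifting}
Let $\DA(X)$ be the category of rational Voevodsky motives over $X$, and $B$ its Betti realization. A constructible complex is \emph{lisse} if its cohomology sheaves are locally constant. The following result replaces the missing cycles.

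\begin{thm}[Lifting theorem, Section~\ref{sec:lifting}]\label{thm:lifting}
Suppose that $k$ is countable and algebraically closed. Let $P\in\DA(X)$ be compact, and write $BP=K\oplus K'$, where $K$ is lisse and $K'$ has no non-zero lisse summand. Then there is a compact $Q\in\DA(X)$ such that $BQ$ and $K$ generate the same thick subcategory. In particular, $BQ$ is lisse.
\end{thm}

\subsection{A sketch of the proofs}\label{sec:sketch}
Betti realization is extension of scalars to an algebra $\cB$ in $\DA(k)$. By repeatedly adjoining odd variables, we build an algebra $A\to\cB$ over which the unit has a two-term resolution $I^0\to I^1$ by $\cB$-modules. The projector onto $K$ acts on both terms of $P\otimes I^0\to P\otimes I^1$. It need not commute with the differential, but the corresponding diagonal block of the differential still defines a compact $A$-module with realization $K$. This module involves only finitely many of the variables. Since exterior algebras are finite-dimensional, it yields a compact motive.

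Adjoining variables goes back to Tate \cite{Tate}. The choice of $A$ is modelled on the fact that a simply connected space with only odd reduced rational cohomology is rationally a wedge of spheres \cite{HS}. We use ghost maps as in \cite{Chr}. Lifting an iterated self-extension in place of an obstructed object is reminiscent of \cite{LVdB}.

Section~\ref{sec:ext} passes from irreducible local systems to extensions. Section~\ref{sec:torsion} makes the realization lisse integrally, using a theorem of Levine. Section~\ref{sec:models} turns the resulting motivic spectrum into a smooth hypersurface with simply connected fibres. Section~\ref{sec:trivial} shows that this is a fibration, and that it becomes a bundle after multiplication by an affine space.

\part{Motives with lisse realization}

\section{Preliminaries}
Varieties are separated and of finite type. We work with stable $\infty$-categories, and $\Hom$ denotes morphisms in the homotopy category. We write $\thick(-)$ and $\loc(-)$ for the thick and the localizing subcategory generated by some objects. Algebras are commutative.

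\subsection{Compact objects}
The \emph{double} of an object $N$ is $N\oplus N[1]$. We use the following standard facts \cite{Nee}.

\begin{lem}\label{lem:double}\
\begin{enumerate}
\item If $\cR$ is a full triangulated subcategory closed under isomorphism, then the double of every object of $\thick(\cR)$ lies in $\cR$.
\item Let $\mathcal S$ be a set of compact objects in a compactly generated category $\mathcal E$. The compact objects of $\loc(\mathcal S)$ are those of $\thick(\mathcal S)$, and every object of $\loc(\mathcal S)$ is a filtered colimit of these. The double of every compact object of $\mathcal E/\loc(\mathcal S)$ is the image of a compact object of $\mathcal E$.
\end{enumerate}
\end{lem}

\subsection{Motivic sheaves}
Let $\SH(X)$ be the stable motivic homotopy category. We write $B_\Sph$ for its Betti realization in sheaves of spectra on $X^\an$, and $B_\Z$ and $B$ for the versions with integral and rational coefficients. For a smooth morphism $q\colon Y\to X$, put
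\[
C(Y)=B_\Z(\Sigma^\infty Y_+)=q_\sharp\Z=Rq_!q^!\Z .
\]
Its stalk at $x$ is the singular chain complex of $Y_x$. We need the following facts.
\begin{enumerate}
\item[(F1)] Compact objects of $\SH$ and $\DA$ are stable under the six operations, and on them Betti realization commutes with these operations \cite{AySix}, \cite[Thm.~3.19]{AyBetti}.
\item[(F2)] Compact objects and their morphisms are defined over finitely generated subfields of $k$. A compact object over $X$ is dualizable over a dense open $U$. In $\DA$, one can choose $U$ so that it lies in the thick subcategory generated by the Tate twists of the $g_*\one$, with $g$ smooth and projective over $U$. This follows from continuity \cite{CD} and the case of a field \cite{Riou}.
\item[(F3)] If $k$ is algebraically closed, $\DA(X)$ is the rationalization of $\SH(X)$ \cite[\S16.2]{CD}.
\item[(F4)] $\DA(k)$ is generated by compact objects whose realization is concentrated in one degree. Indeed, by the basic lemma of Beilinson and Nori \cite{Nori}, an affine variety has a filtration by closed subsets $Y_i$ with $H_*(Y_i,Y_{i-1})$ concentrated in degree $i$.
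\item[(F5)] If $k$ is countable, the compact objects of $\DA(k)$ form a \emph{countable} category: there are countably many isomorphism classes, and Hom groups are countable. Indeed, the Hom groups between the generators in (F2) are higher Chow groups.
\end{enumerate}

\subsection{The Betti algebra}
Put $\cC=\DA(k)$ and $\cD=\DA(X)$, and let $p$ be the structure morphism of $X$. For an algebra $A$ in $\cC$, write $\cC_A$ and $\cD_A$ for the categories of $A$-modules in $\cC$ and $\cD$.

Let $\cB\in\cC$ be the image of $\Q$ under the right adjoint of Betti realization. The realization of $\cD$ factors through a monoidal, colimit-preserving functor $\cD_\cB\to D(X^\an,\Q)$, compatible with pullback. This functor is fully faithful on compact objects, and $\cC_\cB\simeq D(\Q)$; see \cite[\S17.1]{CD} and \cite[\S1.6]{AyAnab}. The reason is that, for compact $P$ and $P'$, the projection formula and (F1) give
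\[
\Hom(P,\cB\otimes P')=\Hom(\one,\cB\otimes p_*\underline{\Hom}(P,P'))=\Hom(BP,BP').
\]
We therefore write $BP=\cB\otimes P$, and regard compact objects of $\cD_\cB$ as constructible complexes. By (F1), the lisse ones are dualizable in $\cD_\cB$. Stalks and cohomology sheaves of an arbitrary object of $\cD_\cB$ are those of its image in $D(X^\an,\Q)$. We also use:
\begin{enumerate}
\item[(F6)] The complex $\cB\otimes\cB\in\cC_\cB=D(\Q)$ has no cohomology in positive degrees \cite[Cor.~2.105]{AyHopf}.
\end{enumerate}

\begin{lem}\label{lem:locconst}
Let $\iota_1,\iota_2\colon\cB\to\cO$ be maps of algebras in $\cC$, and let $F\in\cD_\cB$ be compact and lisse. Then $\cO\otimes_{\iota_2,\cB}F$, viewed as a $\cB$-module through $\iota_1$, is locally constant.
\end{lem}
\begin{proof}
The associated complex of sheaves $N$ is a dualizable module over the constant sheaf of algebras $\cO$. Fix a point $x$, and let $N'$ be the constant module with value $N_x$. Internal Hom out of a dualizable module commutes with stalks. Hence the identity of $N_x$ extends to a map $N'\to N$ near $x$. For the same reason, the identity of the cone of this map vanishes near $x$.
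\end{proof}

\subsection{Two generic conditions}
Consider the following conditions on a local system $L$.
\begin{enumerate}
\item[(G)] Every composition factor of $L$ is generically Gauss--Manin.
\item[(S)] There are a dense open $U\subseteq X$ and a morphism $P\to P'$ of dualizable objects of $\DA(U)$ such that $L|_U$ is a direct summand of the image of $\cH^0BP\to\cH^0BP'$.
\end{enumerate}
We will often use that $\pi_1(U^\an)\to\pi_1(X^\an)$ is surjective on each component, because $X$ is smooth.

\begin{lem}\label{lem:generic}\
\begin{enumerate}
\item Direct summands of realizations of motivic local systems satisfy \textup{(S)}.
\item \textup{(S)} implies \textup{(G)}. Hence local systems of geometric origin satisfy \textup{(G)}.
\item For semisimple local systems, \textup{(G)} implies \textup{(S)}.
\item Each condition is stable under duals, under enlarging $k$ inside $\C$, and under pullback to a vector bundle torsor over $X$. If it holds, it holds for a model of $X$ over a countable subfield of $k$.
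\end{enumerate}
\end{lem}
\begin{proof}
The category of perverse Nori motives is a Serre quotient of the category of finitely presented modules over the compact objects of $\DA(X)$; see \cite{IM} and \cite[\S1.2]{Tub}. So the realization of any object is the cokernel of ${}^p\cH^0BP''\to{}^p\cH^0BP$ for a map $P''\to P$ of compact objects. It is thus the image of ${}^p\cH^0BP\to{}^p\cH^0BP'$, where $P'$ is the cone. Now (1), (2) and (4) follow from (F2) and Poincar\'e duality. For (3), use the semisimplicity of $R^ig_*\Q$ \cite[Thm.~4.2.6]{Del}, and take the identity of a sum of objects $g_*\one[i]$.
\end{proof}

\emph{For the rest of Part I, $k$ is countable and algebraically closed, and $X$ is smooth and connected.}

\section{The lifting theorem}\label{sec:lifting}
In this section, an algebra $A$ in $\cC$ comes with a map $A\to\cB$, and we put $B_A=\cB\otimes_A-$. The compact objects of $\cC_A$ are the dualizable ones. A compact $V\in\cC_A$ is \emph{even} (\emph{odd}) if $B_AV$ has cohomology only in even (odd) degrees. By (F4), the even objects generate $\cC_A$. A morphism $s$ in $\cC_A$ is a \emph{ghost} if $B_As=0$, that is, if it induces zero on $H^*B_A$. We call $A$ \emph{conservative} if $B_A$ kills no non-zero compact object of $\cC_A$.

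\subsection{Koszul extensions}
Let $\mathcal K$ be the tensor ideal of compact objects of $\cC$ with zero realization. Then $\cC/\loc(\mathcal K)=\cC_{A_0}$ for an idempotent algebra $A_0\to\cB$. Likewise, $\cD_{A_0}$ is the quotient of $\cD$ by the objects $V\otimes P$, with $V\in\mathcal K$ and $P$ compact. By Lemma~\ref{lem:double}, $A_0$ is conservative.

Let $V\in\cC_A$ be even and let $s\colon V\to A$ be a ghost. Both $s$ and the zero map define maps of $A$-algebras $\Sym_AV\to A$. The \emph{Koszul extension} along $s$ is their pushout
\[
A'=A\otimes_{\Sym_AV}A .
\]
A null-homotopy of $V\to A\to\cB$ provides a map $A'\to\cB$. The map $s$ becomes zero over $A'$.

\begin{lem}\label{lem:koszul}
Suppose that $A$ is conservative. Then $A'$ is a compact $A$-module, and it is conservative. For every $A'$-module $N$ in $\cC$ or $\cD$, we have $\loc(B_AN)=\loc(B_{A'}N)$.
\end{lem}
\begin{proof}
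Placing $V$ in filtration degree one gives an exhaustive increasing filtration of $A'$ with graded pieces $\Sym^m_A(V[1])$, $m\geq0$. These are compact. Since $V[1]$ is odd, their realizations vanish for large $m$, and so do the pieces themselves. Thus $A'$ is compact over $A$.

The augmented algebra $R=B_AA'=\Sym(B_AV[1])$ is an exterior algebra on finitely many odd generators, with zero differential. The powers of the augmentation ideal show that $R\in\thick(\Q)$ in the category of $R$-modules, and of course $\Q\in\loc(R)$. Apply $-\otimes_RB_AN$ and use $\Q\otimes_RB_AN=B_{A'}N$. This gives the last assertion. It also shows that $A'$ is conservative, since compact $A'$-modules are compact over $A$.
\end{proof}

\begin{prop}\label{prop:A}
There is a sequence of Koszul extensions $A_0\to A_1\to\cdots$ such that, over $A=\colim A_n$, every ghost between even objects is zero.
\end{prop}
\begin{proof}
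By (F5) and Lemma~\ref{lem:koszul}, the compact modules at each stage form a countable category. By a diagonal enumeration, we can arrange that every ghost $V\to A_n$ with $V$ even is killed at some later stage.

Compact $A$-modules, in $\cC$ or in $\cD$, and morphisms between them come from a finite stage. Indeed, Hom groups between compact modules commute with the colimit, and filtered colimits of $\infty$-categories preserve idempotent completeness \cite[\S4.4.5]{HTT}. So every ghost $V\to A$ with $V$ even is zero. Finally, a ghost $V\to W$ corresponds to a ghost $V\otimes_AW^\vee\to A$.
\end{proof}

We fix this algebra $A$ for the rest of the section.

\subsection{A resolution of length one}
\begin{lem}\label{lem:ghost}
A ghost $g\colon C\to N$ in $\cC_A$ with compact source factors through an odd object.
\end{lem}
\begin{proof}
Write $H=H^0B_A$. Consider the category of pairs $(V,v)$, with $V$ even and $v\in H(V)$.

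\emph{Step 1.} Let $\phi\colon V\to W$ be a map of even objects with $\phi(v)=0$. We claim that $\phi$ vanishes on some $(V_1,v_1)\to(V,v)$. Let $r$ be the rank of $H^*B_A\phi$, and let $\kappa$ be the composite
\[
V_1=\textstyle\bigwedge^{r+1}V\otimes\bigwedge^rW^\vee\longrightarrow V\otimes\bigwedge^rV\otimes\bigwedge^rW^\vee\xrightarrow{\ \wedge^r\phi\ }V\otimes\bigwedge^rW\otimes\bigwedge^rW^\vee\longrightarrow V.
\]
By Cramer's rule, the image of $H^*B_A\kappa$ is the kernel of $H^*B_A\phi$. So $v$ lifts to some $v_1$. The map $\phi\kappa$ is a ghost between even objects, hence zero.

\emph{Step 2.} By Step 1 and the existence of direct sums, the category of pairs is cofiltered. Evaluation at $v$ therefore gives a transformation
\begin{equation}\label{eq:flat}
\colim_{(V,v)}\Hom(V,N)\longrightarrow H(N)
\end{equation}
of homological functors that preserve direct sums. If $N$ is even, it is clearly surjective, and it is injective by Step 1. If $N$ is odd, both sides vanish, since the fibre of any map $V\to N$ is even and $v$ lifts to it. The even objects generate $\cC_A$, so \eqref{eq:flat} is bijective for all $N$.

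\emph{Step 3.} Take a homogeneous basis of the even cohomology of $B_AC$. By \eqref{eq:flat}, applied to shifts of $C$ and $N$, each basis element is hit by a map from an even object on which $g$ vanishes. Let $V\to C$ be the sum of these maps. Its cone is odd, and $g$ factors through this cone.
\end{proof}

\begin{prop}\label{prop:resolution}
There is an exact triangle $A\to I^0\xrightarrow{\partial}I^1$ in $\cC_A$, where $I^i=\cB\otimes W^i$ for graded vector spaces $W^i$, such that $B_A\partial$ is a split epimorphism.
\end{prop}
\begin{proof}
Let $J$ be the cone of $A\to\cB$. For an odd object $O$, consider the exact sequence
\[
\Hom(O,\cB)\to\Hom(O,J)\to\Hom(O[-1],A)\to\Hom(O[-1],\cB).
\]
The first group is the dual of $H^0B_AO=0$. The last map is injective by Proposition~\ref{prop:A}. So $\Hom(O,J)=0$, and by Lemma~\ref{lem:ghost} every ghost from a compact object to $J$ is zero.

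The same holds for ghosts from a sequential colimit of compact objects $C_n$. By the Milnor sequence, it suffices to check that the tower $\Hom(C_n[1],J)$ is Mittag-Leffler. A map $C_n[1]\to J$ extends to $C_m[1]$ if and only if it vanishes on the fibre of $C_n[1]\to C_m[1]$. By the previous paragraph, this happens if and only if its realization kills the kernel of $H^*B_AC_n[1]\to H^*B_AC_m[1]$. These kernels are increasing subspaces of a finite-dimensional space, so they stabilize.

The compact objects of $\cC_A$ form a countable category, and each of them has only countably many maps to $J$. Thus $J$, and hence $J[-1]\otimes_AJ$, is a sequential colimit of compact objects. The map $J[-1]\to A$ is a ghost, because $\cB\to\cB\otimes_A\cB$ has a retraction. It follows that $J[-1]\otimes_AJ\to J$ is zero. So $J$ is a summand of the cone $\cB\otimes_AJ$, which is a sum of shifts of $\cB$.

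Let $I^1$ be a countably infinite sum of copies of $\cB\otimes_AJ$. Then $J\oplus I^1\simeq I^1$. Take $I^0=\cB\oplus I^1$, and let $\partial$ be the map $\cB\oplus I^1\to J\oplus I^1\simeq I^1$.
\end{proof}

The map $\partial$ is $A$-linear, but in general it is not $\cB$-linear.

\subsection{Proof of Theorem~\ref{thm:lifting}}
Let $E=\bigoplus_i\Hom(BP,BP[i])$. This is a finite-dimensional graded algebra, so its graded radical $\mathfrak r$ is nilpotent. Let $e\in E$ be the projector onto $K$. The complexes $K$ and $K'$ have no indecomposable summand in common, even up to shift. Hence the image $\bar e$ of $e$ in $\bar E=E/\mathfrak r$ is central.

Let $\mathcal A\subseteq\cD_\cB$ consist of the summands of direct sums of shifts of $BP$. The functor $\Hom^*(BP,-)$ identifies the homotopy category of $\mathcal A$ with the category of graded projective right $E$-modules. For $N\in\mathcal A$, define its \emph{reduction}
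\[
\bar N=\Hom^*(BP,N)\otimes_E\bar E=\bar N\bar e\oplus\bar N(1-\bar e).
\]
Since $\mathfrak r$ is nilpotent, a map in $\mathcal A$ with surjective reduction is a split epimorphism, and objects with isomorphic reductions are isomorphic.

Regard the $\cB$-modules $K$ and $K'$ as $A$-modules. Then $B_AK\oplus B_AK'=\cO\otimes P$ lies in $\mathcal A$, where $\cO=\cB\otimes_A\cB$.

\begin{lem}\label{lem:blocks}
The reductions of $B_AK$ and $B_AK'$ are the $\bar e$-part and the $(1-\bar e)$-part of the reduction of $\cO\otimes P$.
\end{lem}
\begin{proof}
Let $\Gamma=\End^*_\cO(\cO\otimes P)$. The two maps $\iota_1,\iota_2\colon\cB\to\cO$ send $e$ to idempotents $e_1,e_2\in\Gamma$. The automorphism of $\cO$ that swaps the factors induces an automorphism of $\Gamma$ exchanging them. Using $\iota_1$, we have
\[
\Gamma=H^*\cO\otimes E,\qquad e_1=1\otimes e,\qquad \Hom^*(BP,B_AK)=e_2\Gamma .
\]
The ideal $\mathfrak n=H^*\cO\otimes\mathfrak r$ is nilpotent, and $e_1$ is central modulo $\mathfrak n$. We have to show that $e_1\equiv e_2$ modulo $\mathfrak n$.

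By Lemma~\ref{lem:locconst}, $B_AK$ is locally constant. So no shift of an indecomposable summand of $K'$ is a summand of $B_AK$. This means that the reduction of $B_AK$ has no $(1-\bar e)$-part, that is, $e_2(1-e_1)\in\mathfrak n$. In particular $e_2(1-e_1)$ is nilpotent. Applying the swap, so is $e_1(1-e_2)$. The latter is idempotent modulo $\mathfrak n$, so it lies in $\mathfrak n$. Hence $e_1\equiv e_1e_2\equiv e_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
\emph{Step 1.} In $\cD_A$ we have $P\otimes I^i=(K\otimes W^i)\oplus(K'\otimes W^i)$. Let
\[
a\colon K\otimes W^0\longrightarrow K\otimes W^1
\]
be the first diagonal entry of $P\otimes\partial$, and let $Q_\infty=\fib(a)$.

The map $B_A(P\otimes\partial)=BP\otimes B_A\partial$ is a split epimorphism in $\mathcal A$ with kernel $BP$. By Lemma~\ref{lem:blocks}, the $\bar e$-part of its reduction is the reduction of $B_Aa$. The latter is therefore surjective, with kernel isomorphic to $\bar K$. Hence $B_Aa$ is a split epimorphism, and $B_AQ_\infty\simeq K$.

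\emph{Step 2.} The module $Q_\infty$ is compact. Indeed, every $N\in\cD_A$ is naturally the fibre of a map $B_AN\otimes W^0\to B_AN\otimes W^1$, by Proposition~\ref{prop:resolution}. The groups
\[
\Hom_{\cD_A}(Q_\infty,B_AN\otimes W^i)=\Hom_{\cD_\cB}(K,B_AN\otimes W^i)
\]
commute with direct sums in $N$, because $K$ is compact. So the same is true of $\Hom(Q_\infty,N)$.

\emph{Step 3.} It follows that $Q_\infty=A\otimes_{A_n}Q_n$ for a compact $Q_n\in\cD_{A_n}$, and $B_{A_n}Q_n\simeq K$. By Lemma~\ref{lem:koszul}, $Q_n$ is compact over $A_0$, and $\loc(B_{A_0}Q_n)=\loc(K)$. By Lemma~\ref{lem:double}, the double of $Q_n$ is $A_0\otimes Q$ for a compact $Q\in\cD$, and $\thick(BQ)=\thick(K)$.
\end{proof}

\section{Extensions}\label{sec:ext}
\begin{thm}\label{thm:rational}
Let $L$ be a local system satisfying \textup{(G)}. Then $L$ is a compact object of $\cD_\cB$. There are a compact $Q\in\DA(X)$ with $BQ$ lisse and a surjection $\cH^0BQ\to L$. If $L$ satisfies \textup{(S)}, the surjection can be chosen to split.
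\end{thm}
\begin{proof}
\emph{Step 1.} Let $S$ be a composition factor of $L$, occurring in the cohomology of $g\colon V\to U$. Shrinking $U$ if needed, extend $g$ to a projective morphism $\bar g\colon\bar V\to X$ with $\bar V$ smooth. By the decomposition theorem \cite[Thm.~6.2.5]{BBD}, a shift of the intermediate extension of $S|_U$ is a summand of $R\bar g_*\Q$. Since $X$ is smooth, this intermediate extension is a shift of $S$.

Apply Theorem~\ref{thm:lifting} to the sum of the motives $\bar g_*\one$, one for each $S$. We get a compact $Q'$ such that $BQ'$ is lisse and $\thick(BQ')$ contains every $S$. It then contains $L$, which proves the first assertion.

\emph{Step 2.} Now forget the module structure. As an object of $\cD$, $L$ lies in $\thick(\cB\otimes Q')$. So it lies in the localizing subcategory generated by the $V\otimes Q'$ with $V\in\cC$ compact. These have lisse realization. By Lemma~\ref{lem:double}, $L$ is a filtered colimit in $\cD$ of compact objects $Q_\alpha$ with lisse realization. The action of $\cB$ gives a map of locally constant sheaves
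\[
\mu\colon\colim_\alpha\cH^0BQ_\alpha=\cH^0(\cB\otimes L)\longrightarrow L .
\]
Fix $x\in X(k)$. The module $x^*L$ is a sum of copies of $\cB$, and the multiplication $\cB\otimes\cB\to\cB$ has a $\cB$-linear section. So $\mu$ is surjective at $x$. Hence some $\cH^0BQ_\alpha\to L$ is surjective at $x$, and therefore everywhere.

\emph{Step 3.} Assume (S). It is enough to split $\mu$: the module $L_x$ is finitely presented over $\Q[\pi_1(X^\an,x)]$, so a section factors through some $\cH^0BQ_\alpha$. A section over a dense open subset extends to $X$. We may thus assume that $U=X$ in (S).

Put $\cO=\cB\otimes\cB$, viewed as an algebra in $D(\Q)$ through the first inclusion $\iota_1$. By (F6), its multiplication map factors through algebra maps $\cO\to H^0\cO\to\Q$. For compact lisse $F\in\cD_\cB$, let $\Theta F=H^0\cO\otimes_{\iota_2,\cB}F$. The action map factors as
\[
\cB\otimes F\longrightarrow\Theta F\longrightarrow F .
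\]
By Lemma~\ref{lem:locconst}, $\Theta F$ is locally constant, with stalk $H^0\cO\otimes F_x$. It follows that $\cH^0(\cB\otimes L)=\Theta L$. It also follows that $\Theta$ commutes with the truncations of $BP$ and $BP'$, and with the image of $\cH^0BP\to\cH^0BP'$. (All these complexes lie in $\cD_\cB$, by Lemma~\ref{lem:generic} and Step 1.)

The map $\iota_1$ gives a section of $\Theta BP\to BP$ which is natural in $P$. It induces compatible sections for $\cH^0BP$ and $\cH^0BP'$, hence a section for the image, and hence one for its summand $L$.
\end{proof}

\section{Removing torsion}\label{sec:torsion}
The fibres of a bundle have locally constant \emph{integral} homology, so we need the following.

\begin{prop}\label{prop:integral}
Let $Q\in\DA(X)$ be compact with $BQ$ lisse. Then there is a compact $Q'\in\SH(X)$ such that $B_\Z Q'$ is lisse and $BQ$ is a direct summand of $BQ'$.
\end{prop}

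Call a sheaf of spectra on $X^\an$ \emph{constructible} if its stalks are finite spectra and it is locally constant on the pieces of a finite partition of $X$ into locally closed $k$-subvarieties. By (F2), realizations of compact objects are constructible. For constructible $F$ and $G$, we have
\begin{equation}\label{eq:rational}
\Hom(F,G)\otimes\Q=\Hom(F_\Q,G_\Q).
\end{equation}
Indeed, a finite semialgebraic triangulation adapted to $F$ and $G$ expresses their mapping spectrum as a finite limit of mapping spectra between stalks.

Call a compact object \emph{torsion} if a non-zero multiple of its identity vanishes. Let $(m)$ denote the twist by $(\mathbb G_m[-1])^{\wedge m}$, which does not change the Betti realization. Levine \cite{Lev} proved that, for $k$ algebraically closed and $T\in\SH(k)$ effective and torsion, the map $\Hom(\one,T)\to\pi_0B_\Sph T$ is bijective.

\begin{lem}\label{lem:levine}
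Let $T,Q\in\SH(X)$ be compact, with $T$ torsion. For large $m$, the map $\Hom(T(-m),Q)\to\Hom(B_\Sph T,B_\Sph Q)$ is bijective.
\end{lem}
\begin{proof}
The object $p_*\underline{\Hom}(T,Q)$ is compact and torsion, and its $m$-th twist is effective for large $m$. Apply Levine's theorem and (F1).
\end{proof}

\begin{lem}\label{lem:torsion}
If $F$ is constructible and $F_\Q=0$, then the double of $F$ is the realization of a compact torsion object.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:levine}, the realizations of compact torsion objects form a triangulated subcategory $\cR$. By Lemma~\ref{lem:double}, it suffices to show that $F\in\thick(\cR)$. By noetherian induction on the support, we may take $F=j_!F'$, where $j\colon Z\to X$ is the inclusion of a smooth connected subvariety and $F'$ is locally constant. We are also free to shrink $Z$.

Let $F_0$ be the stalk of $F'$. The space $B\mathrm{Aut}(F_0)$ has finite homotopy groups. The obstructions to trivializing $F'$ thus lie successively in $H^i(Z^\an,-)$ with finite coefficients, for $1\le i\le2\dim Z$. By the comparison with \'etale cohomology, each dies on a non-empty \'etale $Z$-scheme. So, after shrinking $Z$, there is a finite \'etale Galois cover $\pi\colon Z'\to Z$ on which $F'$ is constant. Then $j_!(\pi_!\Sph\otimes F')$ is the realization of $j_!\pi_!\one\otimes F_0$, and lies in $\cR$.

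It remains to see that $\Sph_Z\in\thick(\pi_!\Sph)$. Let $G$ be the Galois group, and $E_n$ an $(n-1)$-connected finite free $G$-complex. The fibrewise suspension spectrum $N$ of $Z'^{\an}\times^GE_n\to Z^\an$ lies in $\thick(\pi_!\Sph)$. The cone of $N\to\Sph_Z$ has $n$-connected stalks. For $n\geq2\dim Z$, the map from $\Sph_Z$ to this cone is zero, so $\Sph_Z$ is a summand of $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
We may replace $Q$ by its double at any time. By (F3) and Lemma~\ref{lem:double}, we may thus assume that $Q$ is a compact object of $\SH(X)$.

By \eqref{eq:rational}, the rationalizations of locally constant sheaves of finite spectra form a triangulated subcategory $\cR'$. Each local system $H=\cH^iBQ$ contains a lattice $H_\Z$, since it does so over a dense open subset. The rational relative homology complex of the torus bundle $H_\R/H_\Z\to X^\an$ lies in $\cR'$. It has $H[1]$ as a summand, namely the generalized eigenspace with eigenvalue $2$ for multiplication by $2$ on the torus. Hence $BQ\in\thick(\cR')$.

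After doubling, $BQ\simeq G_\Q$ for a locally constant sheaf $G$ of finite spectra. By \eqref{eq:rational}, there is a triangle $F\to B_\Sph Q\to G$ with $F_\Q=0$. After doubling again, Lemmas~\ref{lem:torsion} and~\ref{lem:levine} show that its first map is the realization of a map $T\to Q$ of compact objects. The cone $Q'$ of this map has $B_\Sph Q'\simeq G$.
\end{proof}

\part{Families}

\section{Geometric models}\label{sec:models}
In this section $k\subseteq\C$ is arbitrary, and $X$ is smooth and affine. We pass from a compact motivic spectrum to a cubical diagram, then to a pair, and then to a hypersurface. Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} used deformation spaces to construct smooth models of motivic suspensions, and the second step adapts that idea. We write $\tfib$ for the total fibre of a cube.

\begin{lem}\label{lem:cube}
Let $Q\in\SH(X)$ be compact. After doubling twice, $B_\Z Q$ is a shift of $\tfib C(Y_\bullet)$, for a cubical diagram $Y_\bullet$ of smooth affine $X$-schemes.
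\end{lem}
\begin{proof}
After a $\mathbb P^1$-suspension, $Q$ comes from a compact motivic $S^1$-spectrum \cite{Rob}. The category of motivic $S^1$-spectra is the quotient of the category of presheaves of spectra on smooth affine $X$-schemes by a set of compact objects, expressing $\A^1$-invariance and Nisnevich excision \cite[\S3]{AHW}. By Lemma~\ref{lem:double}, after doubling twice, $Q$ comes from a presheaf of spectra built from finitely many cells $\Sigma^\infty Y_+[j]$.

Such a presheaf is a shift of $\Sigma^\infty F$, where $F$ is a pointed simplicial presheaf of finite dimension whose terms are finite coproducts of representables. This follows by induction on the number of cells. An attaching map is a stable homotopy class of $F(Y)$. After suspending $F$, it is represented by a simplicial map $S\to F(Y)$ from a subdivided sphere. The mapping cone of $S\wedge Y_+\to F$ is again of the required form.

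Replacing coproducts by disjoint unions turns $F$ into a simplicial smooth affine $X$-scheme $(Y_m)$, and does not change its image in $\SH(X)$. Let $d$ be the dimension of $F$. Then $F$ is the homotopy colimit of its restriction to $\Delta_{\leq d}^{\mathrm{op}}$, and hence of the diagram $I\mapsto F_{|I|-1}$ on the non-empty subsets $I\subseteq\{0,\dots,d\}$ \cite[Lemma~1.2.4.17]{HA}. Complete the diagram $I\mapsto Y_{|I|-1}$ to a cube by placing $X$ at $I=\emptyset$. Its total cofibre in $\SH(X)$ is $\Sigma^\infty F[1]$.
\end{proof}

\begin{lem}\label{lem:pair}
Let $Y_\bullet$ be an $n$-cube of smooth affine $X$-schemes, $n\geq1$. There is a smooth affine morphism $g\colon W\to\A^1_X$ such that, with $Z=g^{-1}(0)$, we have on $X^\an$
\[
\Cone(C(Z)\to C(W))\simeq\tfib C(Y_\bullet)[2n].
\]
\end{lem}
\begin{proof}
Call a complex on $(\A^n_X)^\an$ \emph{degenerate} if it lies in the triangulated subcategory generated by pullbacks along the $n$ projections $\pi_j$ that forget one coordinate. Let $i$ be the zero section. We first construct a smooth affine $W\to\A^n_X$ and a map
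\begin{equation}\label{eq:degenerate}
i_*\tfib C(Y_\bullet)\longrightarrow C(W/\A^n_X)
\end{equation}
with degenerate cone. We use induction on $n$, for all $X$ at once. The case $n=0$ is trivial.

View $Y_\bullet$ as a map of $(n-1)$-cubes $Y'_\bullet\to Y''_\bullet$. Choose closed embeddings $Y'_b\subseteq\A_X^{N_b}$, and replace $Y''_a$ by $Y''_a\times\prod_{b\geq a}\A^{N_b}$. This makes each $Y'_a\to Y''_a$ a closed immersion and does not change the total fibre.

Let $D_a\to\A^1_X$ be the deformation to the normal bundle of $Y'_a\subseteq Y''_a$, that is, the spectrum of the extended Rees algebra. These schemes are smooth and affine over $\A^1_X$, and they form a cube. The map $D_a\to Y''_a\times\A^1$ is an isomorphism away from $0$. Over $0$, it is the projection of the normal bundle to $Y'_a$, followed by the inclusion. So there is a triangle on $\A^1_X$
\[
i_*\tfib C(Y_\bullet)\longrightarrow\tfib C(D_\bullet/\A^1_X)\longrightarrow\mathrm{pr}^*\tfib C(Y''_\bullet).
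\]
Push it forward to $\A^n_X$ along the first coordinate axis. The third term becomes degenerate. Composing with the map given by the induction hypothesis for $D_\bullet$ over $\A^1_X$, we obtain \eqref{eq:degenerate}.

Now let $g=t_1+\dots+t_n-1$, let $H\subseteq\A^n_X$ be its zero locus, and let $q\colon\A^n_X\to X$ be the projection. Consider the exact functor
\[
\Phi(F)=\Cone\bigl((q|_H)_\sharp(F|_H)\to q_\sharp F\bigr).
\]
It kills degenerate complexes, since each $\pi_j$ has contractible fibres and restricts to an isomorphism on $H$. It sends $i_*F$ to $F[2n]$, and $C(W/\A^n_X)$ to $\Cone(C(Z)\to C(W))$. Apply it to \eqref{eq:degenerate}.
\end{proof}

\begin{lem}\label{lem:hypersurface}
Let $W$ be a smooth affine $X$-scheme. Let $g\colon W\to\A^1_X$ be smooth along $Z=g^{-1}(0)$, which may be empty. Then there are a hypersurface $T\subseteq\A^m_X$, smooth over $X$, and an integer $e\geq2$ such that
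\[
\Cone(C(T)\to\Z)\simeq\Cone(C(Z)\to C(W))[2e].
\]
The fibres of $T^\an\to X^\an$, and the preimages of open balls, are non-empty, connected and simply connected.
\end{lem}
\begin{proof}
Multiplying the components of $W$ by affine spaces, we may assume that $W$ has pure relative dimension. Embed $W$ in $\A^N_X$ with codimension $e\geq2$, let $h_1,\dots,h_c$ generate its ideal, and extend $g$ to $\A^N_X$. Put
\[
T=\Bigl\{(a,u)\in\A^{N}_X\times\A^c \;:\; g(a)+\sum_ju_jh_j(a)=0\Bigr\}.
\]
Over $\A^N_X\setminus W$, this is a bundle of affine spaces. On $W\times\A^c$, the equation restricts to $g$. So $T$ is smooth over $X$, and it meets $W\times\A^c$ transversally in $Z\times\A^c$.

Compare the Gysin triangles of $Z\times\A^c\subseteq T$ and $W\times\A^c\subseteq\A^{N+c}_X$. On the open complements, the inclusion is a homotopy equivalence on each fibre over $X^\an$. On the remaining terms, it induces $C(Z)[2e]\to C(W)[2e]$. This proves the formula.

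Let $\Delta\subseteq X^\an$ be a point or a ball. Up to a closed submanifold of complex codimension $e$, its preimage in $T^\an$ is a bundle of affine spaces over $(\Delta\times\C^N)\setminus W^\an$. This space is connected and simply connected, since $e\geq2$.
\end{proof}

\section{Local triviality}\label{sec:trivial}
We use the following result of Meigniez \cite[Thm.~A and Cor.~13]{Mei}: a surjective submersion $E\to\Delta$ is a Serre fibration if the inclusion of every fibre into $E$ is a weak homotopy equivalence.

\begin{lem}\label{lem:fibration}
In Lemma~\ref{lem:hypersurface}, if $C(T)$ is lisse, then $T^\an\to X^\an$ is a Serre fibration.
\end{lem}
\begin{proof}
Let $\Delta$ be a ball and $x\in\Delta$. Since $C(T)$ is constant on $\Delta$, the inclusion $T_x\to T_\Delta$ is an isomorphism on integral homology. Both spaces are simply connected, so it is a weak equivalence. Thus $T_\Delta\to\Delta$ is a Serre fibration, and this property is local on the base.
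\end{proof}

The next statement is a stabilization result in the manner of Mazur \cite{Maz}; compare also \cite[Part~II]{Mei}. We include a proof.

\begin{prop}\label{prop:stabilize}
Let $f\colon Y\to X$ be a smooth morphism of smooth varieties, with $Y$ affine, such that $f^\an$ is a Serre fibration. Then $Y\times\A^N\to X$ is a $C^\infty$-bundle for large $N$.
\end{prop}
\begin{proof}
Choose $N$ so that there is a closed $C^\infty$-embedding $\epsilon\colon Y^\an\to\R^{2N-1}$. Fix $x\in X^\an$. The affine variety $Y_x$ contains a relatively compact open subset $F$ whose inclusion is a homotopy equivalence. For a small ball $\Delta$ around $x$, integrating lifted vector fields gives an open embedding
\[
U=\Delta\times F\subseteq E=(f^\an)^{-1}(\Delta)
\]
over $\Delta$. It is a weak equivalence between Serre fibrations. We show that $U'=U\times\R^{2N}$ and $E'=E\times\R^{2N}$ are diffeomorphic over $\Delta$.

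\emph{Step 1.} Given compact sets $K\subseteq U'$ and $C\subseteq E'$, we construct a diffeomorphism $\phi$ of $E'$ over $\Delta$ which is the identity near $K$ and satisfies $\phi(C)\subseteq U'$. By conjugating with a dilation of $\R^{2N}$, it suffices to treat $K=K_0\times0$ and $C=C_0\times0$.

Since $U\to E$ is a weak equivalence of fibrations, the identity of $E$ is homotopic over $\Delta$ to a map into $U$, relative to a compact neighbourhood of $K_0$. Smooth this homotopy using a fibrewise tubular neighbourhood of $E$ in $\Delta\times\R^{2N-1}$. We get smooth maps $h_t\colon E\to E$ over $\Delta$, with $h_0=\mathrm{id}$ and $h_1(C_0)\subseteq U$, which are the identity on an open set $O\supseteq K_0$.

Choose a smooth function $\chi\geq0$ on $E$ that vanishes near $K_0$ and is positive outside $O$. Put $\psi=(\chi,\chi\epsilon)\colon E\to\R^{2N}$. Consider the family of maps
\[
y\mapsto(y,t\psi(y)),\qquad\text{followed by}\qquad y\mapsto(h_t(y),\psi(y))\qquad(0\le t\le1).
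\]
These are injective immersions $E\to E'$ over $\Delta$. Indeed, $\psi$ is an injective immersion where $\chi>0$, and $h_t$ is the identity near $\{\chi=0\}$. The family is stationary near $K_0$, and it moves $C_0\times0$ into $U'$. Restrict it to a compact neighbourhood of $C_0\cup K_0$. By a partition of unity, its velocity extends to a compactly supported time-dependent vector field on $E'$, tangent to the fibres and zero near $K_0\times0$. The flow of this field gives $\phi$.

\emph{Step 2.} Choose compact exhaustions $(K_i)$ of $U'$ and $(C_i)$ of $E'$, starting with the empty set. We construct diffeomorphisms $\theta_i$ of $E'$ over $\Delta$ and increasing compact sets $K_i\subseteq K'_i\subseteq U'$, such that $C_i\subseteq\theta_i(K'_i)$ and $\theta_{i+1}=\theta_i$ near $K'_i$. Start with the identity. Given $\theta_i$, apply Step 1 to $K'_i$ and $\theta_i^{-1}(C_{i+1})$, and set
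\[
\theta_{i+1}=\theta_i\phi^{-1},\qquad K'_{i+1}=K_{i+1}\cup K'_i\cup\theta_{i+1}^{-1}(C_{i+1}).
\]
On $U'$, the $\theta_i$ stabilize locally to a bijective local diffeomorphism $U'\to E'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\begin{thm}\label{thm:existence}
Let $X$ be a smooth connected variety over $k\subseteq\C$, and let $L$ satisfy \textup{(G)}. Then $L$ embeds in $R^nf_*\Q$ for a $C^\infty$-bundle $f\colon Y\to X$ with $Y$ affine and simply connected fibres. If $X$ is affine, $Y$ can be chosen to be a hypersurface in an affine space over $X$. If $L$ satisfies \textup{(S)}, the embedding can be chosen to split.
\end{thm}
\begin{proof}
We may assume that $L\neq0$ and, by Lemma~\ref{lem:generic}, that $k$ is countable. Suppose first that $X$ is affine. Call a complex $F$ of $\Z$-sheaves on $X^\an$ \emph{suitable} if it is lisse and some cohomology sheaf of $F_\Q$ surjects onto $L^\vee$. Under (S), we require a split surjection. This property is preserved by shifts and by doubling. In Lemma~\ref{lem:hypersurface}, $C(T)$ is suitable as soon as $\Cone(C(Z)\to C(W))$ is, since $e\geq2$.

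\emph{Step 1.} Let $\bar k$ be the algebraic closure of $k$ in $\C$. Apply Theorem~\ref{thm:rational} to $L^\vee$, and then Proposition~\ref{prop:integral}, on each component of $X_{\bar k}$. This gives a compact $Q\in\SH(X_{\bar k})$ with $B_\Z Q$ suitable. Lemmas~\ref{lem:cube}, \ref{lem:pair} and~\ref{lem:hypersurface} then give a smooth affine hypersurface $T$ over $X_{\bar k}$ with $C(T)$ suitable.

\emph{Step 2.} Choose a model $t\colon W\to X_{k'}$ of $T$ over a finite extension $k'$ of $k$, and regard $W$ as a $k$-variety over $X$. Then $C(W)$ has $C(T)$ as a direct summand. We claim that it is lisse.

For every prime $\ell$, the \'etale sheaves $R^it_!\Z/\ell$ are locally constant, because their analytifications along $k'\subseteq\C$ are. So their direct images under the finite \'etale map $X_{k'}\to X$ are locally constant. By the comparison theorem, $C(W)\otimes^{\mathbf L}\Z/\ell$ is lisse for every $\ell$. Thus, for a triangulation adapted to $C(W)$, the specialization maps between its stalks are maps of perfect complexes that are isomorphisms modulo every prime. They are therefore isomorphisms. This proves the claim, and $C(W)$ is suitable.

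\emph{Step 3.} Apply Lemma~\ref{lem:hypersurface} over $k$, to $W$ and $g=1$. We get a hypersurface $Y_0$ over $X$ with simply connected fibres and $C(Y_0)$ suitable. By Lemma~\ref{lem:fibration} and Proposition~\ref{prop:stabilize}, $f\colon Y=Y_0\times\A^N\to X$ is a $C^\infty$-bundle for large $N$. It is still a hypersurface. For some $n$, the local system of the groups $H_n(Y_x,\Q)$ surjects onto $L^\vee$. Dually, $L$ embeds in $R^nf_*\Q$, and the embedding splits under (S).

\emph{Step 4.} For general $X$, choose a vector bundle torsor $X'\to X$ with $X'$ affine \cite[Prop.~4.4]{Wei}, and construct $Y'\to X'$ for the pullback of $L$. The composite $Y'\to X$ is smooth and a Serre fibration. Its fibres are homotopy equivalent to those of $Y'\to X'$, with the same monodromy. Apply Proposition~\ref{prop:stabilize} to it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:summand}]
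If $f$ is a $C^\infty$-bundle, all the $R^if_*\Q$ are local systems. So the perverse Nori motive attached to $f_*\one[n+\dim X]$ has realization $R^nf_*\Q[\dim X]$, and is a motivic local system. This proves (iii)$\Rightarrow$(i), and the ``only if'' part of Theorem~\ref{thm:summand}. Lemma~\ref{lem:generic} gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm:existence} gives (ii)$\Rightarrow$(iii). The rest of Theorem~\ref{thm:summand} follows from Lemma~\ref{lem:generic} and the last assertion of Theorem~\ref{thm:existence}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
Apply Theorem~\ref{thm:existence} to $L^\vee$. By Poincar\'e duality, $L$ is a quotient of some $R^nf_!\Q$. Embed $Y$ as a closed subvariety of $\A^N_X$. Let $Z\subseteq\mathbb P^N_X$ be the union of $Y$ and the hyperplane at infinity, and let $g\colon Z\to X$ be the projection. The powers of the hyperplane class split the restriction to the hyperplane at infinity. Hence
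\[
R^ig_*\Z\simeq R^if_!\Z\oplus H^i(\mathbb P^{N-1}(\C),\Z).
\]
These sheaves are locally constant, and $L$ is a quotient of $R^ng_*\Q$.
\end{proof}

\end{document}
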